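\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Domination and Connected Domination on Tolerance Graphs\\ without a Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tolerance graph is described by intervals on the real line, two of which are adjacent when their overlap reaches the smaller of their two tolerances. Giannopoulou and Mertzios proved that a minimum dominating set of such a graph can be computed in polynomial time, provided that the intervals and tolerances are part of the input. Since recognizing tolerance graphs is \textsf{NP}-complete, this leaves open whether the problem can be solved in polynomial time from the graph itself. In this article we prove that it can, even with vertex weights. The same algorithm computes a minimum-weight Steiner tree and a minimum-weight connected dominating set; the latter problem was left open even when a representation is given. The algorithm constructs neither a representation nor a decomposition of the graph. It recombines partial solutions by means of bipartite vertex covers, and geometry enters only in the proof that this process reaches the optimum. We also prove that tolerance graphs can have mim-width $\Omega(\sqrt n)$, so that these results lie beyond the methods for bounded mim-width, and that recognizing the larger class of multitolerance graphs is $\exists\mathbb R$-complete.

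\medskip
\noindent\textbf{Keywords:} Tolerance graph, multitolerance graph, dominating set, connected dominating set, Steiner tree, polynomial time algorithm, mim-width.

\medskip
\noindent\textbf{AMS subject classification.} Primary 05C85, 05C69; Secondary 05C62, 68Q25.
\end{abstract}

\section{Introduction}

A \emph{tolerance representation} of a graph $G=(V,E)$ assigns to every vertex $v$ a closed interval $I_v$ and a number $t_v>0$, so that two distinct vertices $u,v$ are adjacent exactly when $|I_u\cap I_v|\ge\min\{t_u,t_v\}$. The graphs that admit one are the \emph{tolerance graphs} of Golumbic and Monma~\cite{GoMo}. They include all interval graphs and all permutation graphs, and they are the subject of the book~\cite{GT}. In the larger class of \emph{multitolerance graphs}~\cite{Parra,Mertzios} the tolerance may vary linearly along each interval.

Tolerance graphs are weakly chordal~\cite{GMT}. Thus coloring, clique and independent set can be solved on them in polynomial time by algorithms that see only the graph. Domination has no such explanation, as it is \textsf{NP}-hard already on chordal graphs~\cite{BJ}. Its complexity on tolerance graphs was open for about thirty years (see~\cite{Spinrad}), until Giannopoulou and Mertzios~\cite{GM} gave an $O(n^{15})$-time algorithm and showed that the problem is \textsf{APX}-hard on multitolerance graphs. They proposed connected domination as a further problem.

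The algorithm of~\cite{GM} takes a representation as its input, and every step of it refers to the geometry. This is a real restriction. Mertzios, Sau and Zaks~\cite{MSZ} proved that recognizing tolerance graphs is \textsf{NP}-complete, so a representation cannot be computed in polynomial time unless $\mathsf P=\mathsf{NP}$. If $t_v\le|I_v|$ for all $v$, the difficulty can be avoided by passing to the class of cocomparability graphs~\cite{KS}. For general tolerance graphs, to our knowledge, no polynomial algorithm that works from the graph alone was known. Another possible route is through width parameters, which explain the tractability of domination on many classes of intersection graphs~\cite{BV13,BTV}. Belmonte and Vatshelle~\cite{BV10} asked for the boolean-width of tolerance graphs.

\paragraph{Our contribution.}
We prove that a minimum-weight dominating set, a minimum-weight connected dominating set, and a minimum vertex-weight Steiner tree of a tolerance graph can be computed in polynomial time, \emph{given only the graph and the weights} (Theorem~\ref{thm:main}). This removes the representation from the result of~\cite{GM}, and it settles the connected dominating set problem.

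We treat all three problems as hitting set problems and solve them by one algorithm. It keeps a partial solution for each of polynomially many subproblems, and it improves these by combining two families of partial solutions at a time. We prove that it finds the optimum whenever the optimum has a certain recursive structure, which the algorithm need not know. We then prove that on tolerance graphs every minimal solution has this structure. The exponent of the running time is large. Moreover, the algorithm does not test whether its input is a tolerance graph; it is a promise algorithm in the terminology of~\cite{RS}.

We complement this with lower bounds. Tolerance graphs can have mim-width and boolean-width $\Omega(\sqrt n)$. Thus the structure that we use, which depends on the solution, cannot be replaced by a decomposition of the graph of small mim-width. On multitolerance graphs, connected domination is \textsf{APX}-hard and recognition is $\exists\mathbb R$-complete. The complexity of recognition was left open in~\cite{Mertzios}.

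Several ingredients have predecessors. Dynamic programming over the components left by all candidate separators goes back to~\cite{ACP,BT}, and bounded sets of representatives across a cut are used in~\cite{BTV}. Combining two solutions optimally through a bipartite problem is an idea from heuristics~\cite{BN}. Our splitting of a solution is related to the dynamic programs for shadows in~\cite{CG,GM}. The description of connected dominating sets by minimal separators is from~\cite{KLMN}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} describes both graph classes in a common notation, and Section~\ref{sec:curves} develops our geometric tools. Section~\ref{sec:lower} contains the lower bounds, on which nothing else depends. In Section~\ref{sec:alg} we present the hitting set algorithm. In Section~\ref{sec:dec} we prove that minimal solutions on tolerance graphs can be decomposed as this algorithm requires, and in Section~\ref{sec:main} we derive the main theorem. Section~\ref{sec:concl} lists some open problems.

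\paragraph{Notation.}
Graphs are finite and simple, and $n=|V|$. We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of $v$, and $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$. A set $D$ is \emph{dominating} if it meets every $N[v]$, and \emph{connected} if $G[D]$ is connected. A \emph{minimal separator} is a set $S$ such that $G-S$ has two components $C_1,C_2$ with $N(C_1)=N(C_2)=S$. Every set that separates two vertices contains a minimal separator that separates them. Weights are non-negative integers written in binary.

\section{Tolerance and multitolerance graphs}\label{sec:prelim}

An \emph{object} $x$ consists of an interval $I_x=[a_x,b_x]$, two numbers $\alpha_x,\beta_x\in I_x$, and a type, which is \emph{bounded} or \emph{unbounded}. Its \emph{windows} are the convex combinations of its \emph{first window} $[a_x,\alpha_x]$ and its \emph{last window} $[\beta_x,b_x]$. An unbounded object is required to have $I_x$ as its only window. Two objects are \emph{adjacent} if one of them is bounded and has a window contained in the interval of the other. A \emph{multitolerance representation} assigns objects to the vertices so that two distinct vertices are adjacent exactly when their objects are. We identify each vertex with its object. Viewing windows as points of the plane gives the shadow representation of~\cite{GM}.

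We write $x\prec y$ if $\beta_x<a_y$ and $b_x<\alpha_y$. This is a strict partial order.

\begin{observation}\label{obs:order}
Two objects are incomparable if and only if a window of one contains a window of the other. Adjacent objects are incomparable, and incomparable bounded objects are adjacent.
\end{observation}

\begin{proof}
Draw an interval $[p,q]$ as the segment from $(p,0)$ to $(q,1)$. Two such segments meet exactly when the intervals are nested. The windows of an object sweep out a trapezoid, and two of these trapezoids are disjoint exactly when the objects are comparable. This proves the first and the last assertion. If $I_y$ contains a window of $x$, then $a_y\le\beta_x$ and $\alpha_x\le b_y$, so $x$ and $y$ are incomparable.
\end{proof}

An object $x$ is \emph{uniform} if all its windows have the same length $s_x>0$, called its \emph{size}. We say that $x$ is \emph{finer} than $y$, and that $y$ is \emph{coarser} than $x$, if $s_x<s_y$.

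Given a tolerance representation, call $v$ bounded if $t_v\le|I_v|$, and put $s_v=\min\{t_v,|I_v|\}$, $\alpha_v=a_v+s_v$ and $\beta_v=b_v-s_v$. Then $|I_u\cap I_v|\ge t_u$ holds exactly when $u$ is bounded and $I_v$ contains a window of $u$. Hence these objects represent the same graph. Slightly extending the intervals and slightly lowering the tolerances does not change the graph. We may therefore assume that the vertices of a tolerance graph are uniform objects of \emph{pairwise distinct sizes}. The following is immediate from the definitions.

\begin{observation}\label{obs:size}
Let $x,y$ be uniform objects with $s_x\le s_y$. If $x$ is bounded, then $x$ and $y$ are adjacent if and only if $I_y$ contains a window of $x$, that is, if and only if $a_y\le\beta_x$ and $\alpha_x\le b_y$. If $x$ is unbounded and $s_x<s_y$, then they are not adjacent.
\end{observation}

\section{Curves and geometric families}\label{sec:curves}

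In this section $G$ is a tolerance graph with a fixed representation, and all objects are uniform.

\begin{definition}[curve]
A \emph{curve} is a function $g:(0,\infty)\to\mathbb R$ such that the intervals $W_g(s)=[g(s),g(s)+s]$ increase by inclusion as $s$ grows. It \emph{passes through} these intervals. An object $x$ is \emph{left} of $g$ if $\beta_x<g(s_x)$, and \emph{right} of $g$ if $a_x>g(s_x)$. Otherwise $x$ \emph{crosses} $g$, which means that $W_g(s_x)$ is a window of $x$. It \emph{overhangs} $g$ if $a_x\le g(s_x)<\beta_x$.
\end{definition}

Thus $g$ is a curve exactly when $g(s)$ is non-increasing and $g(s)+s$ is non-decreasing. The pointwise minimum and maximum of two curves are curves. An overhanging object has more than one window, so it is bounded. Reflecting the real line exchanges left and right, and we use this symmetry freely.

\begin{observation}\label{obs:cross}
If $x$ and $y$ cross the same curve, $x$ is bounded and $s_x\le s_y$, then $x$ and $y$ are adjacent.
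\end{observation}

\begin{lemma}\label{lem:across}
Let $g$ be a curve, let $u$ be an object that is not right of $g$, and let $v$ be an object that is right of $g$. Then $u$ and $v$ are adjacent if and only if one of the following holds:
\begin{description}
\item[(R1)] $v$ is bounded and $\alpha_v\le b_u$;
\item[(R2)] $u$ and $v$ are bounded and $a_v\le\beta_u$;
\item[(R3)] $u$ is bounded and does not overhang $g$, $v$ is unbounded, and $a_v\le\beta_u$;
\item[(I)] $u$ overhangs $g$, $v$ is unbounded, $s_u\le s_v$, and $a_v\le\beta_u$.
\end{description}
\end{lemma}

\begin{proof}
If $v$ is bounded and has a window in $I_u$, then (R1) holds. If $u$ is bounded and has a window in $I_v$, then $a_v\le\beta_u$, and also $s_u\le s_v$ when $v$ is unbounded. So (R2), (R3) or (I) holds.

For the converse, let first $s_u\le s_v$. Then $\alpha_u\le g(s_u)+s_u\le g(s_v)+s_v<\alpha_v$. Under (R1) we get $\alpha_u<b_u$, so $u$ is bounded, and $[\alpha_v-s_u,\alpha_v]$ is a window of $u$ inside $I_v$. Under the other three conditions Observation~\ref{obs:size} applies.

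Now let $s_u>s_v$. Then $a_u\le g(s_u)\le g(s_v)<a_v$. If $a_v\le\beta_u$, then $u$ overhangs $g$. So only (R1) and (R2) are possible, and in both cases $v$ is bounded and its first window lies in $I_u$.
\end{proof}

We call the adjacency \emph{regular} if one of (R1)--(R3) holds, and \emph{irregular} otherwise. Each of these three rules restricts $u$ and $v$ separately, and then compares a number attached to $u$ with a number attached to $v$. Let $P$ be a set of objects that are all right of $g$, or all not right of $g$. For each rule choose an eligible member of $P$, if there is one, whose number is the most favorable. We call these at most three objects the \emph{representatives} of $P$.

\begin{observation}\label{obs:rep}
An object on the other side of $g$ that is regularly adjacent to a member of $P$ is adjacent to a representative of $P$.
\end{observation}

We now define the hitting set instances that we shall solve. Repetitions are allowed in a family of sets.

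\begin{definition}[geometric family]\label{def:geom}
A family $\T$ of non-empty subsets of $V$, called \emph{targets}, is \emph{geometric} if
\begin{description}
\item[(A)] $\T$ consists of the sets $N[v]$, one for every $v\in V$, or
\item[(B)] every target is the set of vertices adjacent to some object with a single window.
\end{description}
\end{definition}

In case (A) we attach to $N[v]$ a copy $v'$ of the object $v$. In both cases we identify each target with its object. A vertex \emph{hits} a target if it belongs to it. Hitting is the same as being adjacent, with one exception: in case (A) an unbounded vertex $v$ also hits $v'$. As $v$ and $v'$ have the same position with respect to every curve, this exception never occurs across a curve.

The next lemma is in the spirit of the description of separators in~\cite{Parra}.

\begin{lemma}\label{lem:sep}
The minimal separators of a connected tolerance graph form a geometric family of type (B), with at most $n^2+n$ members.
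\end{lemma}

\begin{proof}
Let $C_1,C_2$ be components of $G-S$ with $N(C_1)=N(C_2)=S$. If one of them is a single unbounded vertex, then a copy of that vertex is the required object. Otherwise the interval of every unbounded vertex of $C_i$ contains a window of a bounded vertex of $C_i$. It follows that
\begin{quote}
$(*)$ a vertex $z\notin C_i$ whose interval contains a window of a vertex of $C_i$ has a neighbor in $C_i$.
\end{quote}
By $(*)$ and Observation~\ref{obs:order}, every $u\in C_1$ is comparable with every $v\in C_2$. Both sets are connected and adjacent vertices are incomparable, so we may assume that $u\prec v$ for all such pairs.

Let $x=\max_{u\in C_1}\beta_u$ and $y=\max_{u\in C_1}b_u$. Let $\varepsilon>0$ be smaller than every positive difference between two of the numbers $a_v,\alpha_v,\beta_v,b_v$ with $v\in V$. Let $q$ be the bounded object whose only window is $I_q=[x+\varepsilon,y+\varepsilon]$. Then $u\prec q\prec v$ for all $u\in C_1$ and $v\in C_2$. We show that $S$ is the set of vertices adjacent to $q$.

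A vertex $z\in S$ has neighbors in $C_1$ and in $C_2$, so it is incomparable with $q$. If $z$ is bounded, it is adjacent to $q$. If $z$ is unbounded, then $I_z$ contains a window of a vertex of $C_1$ and a window of a vertex of $C_2$, and hence it contains $I_q$.

Conversely, let $z$ be adjacent to $q$; then $z\notin C_1$. Suppose that $I_q\subseteq I_z$. Then $[x,y]\subseteq I_z$ by the choice of $\varepsilon$. So $I_z$ contains the last window of a vertex $u\in C_1$ with $\beta_u=x$, and $z\in N(C_1)$ by $(*)$. Otherwise $z$ is bounded and has a window in $I_q$. Then $\beta_z>x$, $\alpha_z\le y$ and $s_z\le y-x$, so $z$ has a window in $[x,y]$. This window lies in the interval of a vertex $u\in C_1$ with $b_u=y$, and again $z\in N(C_1)=S$.

Finally, $S$ is determined by a single vertex or by the pair $(x,y)$.
\end{proof}

\begin{lemma}\label{lem:helly}
Let $T$ be a subfamily of a geometric family whose targets are all bounded or all unbounded, and let $Y\subseteq V$. If any five or fewer targets of $T$ have a common vertex in $Y$, then at most two vertices of $Y$ hit all targets of $T$.
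\end{lemma}

\begin{proof}
We may assume that $|T|\ge2$. Suppose first that the targets are unbounded. Take one with the largest $a_t$, one with the smallest $b_t$ and one with the smallest size, and add another if these coincide. An unbounded vertex hits at most one unbounded target, so a common vertex $y\in Y$ of these targets is bounded. Then $y$ hits $t\in T$ exactly when $s_y\le s_t$, $a_t\le\beta_y$ and $\alpha_y\le b_t$. Hence $y$ hits all of $T$.

Now let the targets be bounded, and order them as $t_1,\dots,t_r$ by non-decreasing size. We may assume that no single vertex of $Y$ hits them all. Let $j$ be the least index such that no single vertex of $Y$ hits $t_1,\dots,t_j$. Take $t_j$, a target with the smallest $\beta$ and one with the largest $\alpha$ among $t_1,\dots,t_j$, and a target with the largest $a$ and one with the smallest $b$ among $t_j,\dots,t_r$. Let $y\in Y$ hit these five. If $s_y\ge s_{t_j}$, then $y$ hits $t_1,\dots,t_j$ by Observation~\ref{obs:size}, contrary to the choice of $j$. So $y$ is finer than $t_j$. By the same observation $y$ is bounded and hits $t_j,\dots,t_r$. One more vertex hits $t_1,\dots,t_{j-1}$.
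\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Tolerance graphs have large mim-width}

A \emph{branch decomposition} of $G$ is a tree of maximum degree three whose leaves are the vertices of $G$. Each edge of the tree defines a cut $(A,V\setminus A)$. The \emph{mim-width} of $G$ is the least $r$ such that, in some branch decomposition, none of the bipartite graphs $G[A,V\setminus A]$ has an induced matching with more than $r$ edges. It is a lower bound for the boolean-width~\cite{Vatshelle}.

We use the fact that every branch decomposition of a graph of treewidth at least $m$ has a cut that is crossed by a matching with at least $m/3$ edges~\cite{Vatshelle,JST}. Passing from treewidth to mim-width through a sparse subgraph is a method of Mengel~\cite{Mengel}.

\begin{theorem}\label{thm:mim}
For infinitely many $n$ there is a tolerance graph with $n$ vertices whose mim-width, and hence whose boolean-width, is at least $\sqrt n/144$.
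\end{theorem}

\begin{proof}
For integers $x\le x'$ and $\ell\ge1$, a \emph{point} with position $x$ and level $\ell$ is a vertex with interval $[x,x+1/\ell]$ and tolerance $2$. A \emph{bar} with span $[x,x']$ and level $\ell$ is a vertex with interval $[x,x'+1]$ and tolerance $1/\ell$. A point is adjacent to a bar exactly when its position is in the span of the bar and its level is at most the level of the bar.

Fix $m\ge2$, and number the vertices of the $m\times m$ grid by $0,\dots,m^2-1$ along a path that traverses the columns alternately upwards and downwards. The edges of the grid are the pairs $\{x,x+1\}$ and the pairs $\{im-1-r,\,im+r\}$ with $1\le i<m$ and $0\le r<m$.

For each $\{x,x+1\}$ create a bar with span $[x,x+1]$ and level $2m$. For each $(i,r)$ create points at the positions $im-1-r$ and $im+r$, and a bar whose span has these two endpoints. If $i$ is odd, give these three vertices the level $m-r$ and call them \emph{odd}. If $i$ is even, give them the level $2m-r$ and call them \emph{even}. The resulting tolerance graph $G$ has $n<4m^2$ vertices, and every position carries one or two points.

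An odd bar is adjacent to no point other than its own two. An even bar is adjacent to no even point other than its own two. Let $H$ be the spanning subgraph formed by all edges between bars and points, except those between even bars and odd points. In $H$, bars have degree at most $4$ and points have degree at most $3$. Contracting the points at each position $x$ with the bar of $\{x,x+1\}$ shows that the grid is a minor of $H$. So $H$ has treewidth at least $m$.

Every branch decomposition therefore has a cut that is crossed by a matching of $H$ with at least $m/3$ edges. Keep at least a quarter of these edges, so that all their bars lie on the same side of the cut and either all or none of their bars are even. Then every edge of $G$ across the cut between their endpoints belongs to $H$. Each remaining matching edge is joined in this way to at most five others. So there is an induced matching with at least $m/72$ edges.
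\end{proof}

\subsection{Hardness on multitolerance graphs}

The graphs constructed in~\cite[Theorem 2]{GM} have a bounded vertex that is adjacent to all other bounded vertices. That proof transforms any dominating set, without enlarging it, into one that consists of bounded vertices and contains this vertex. Such a set is connected, so the same reduction gives the following.

\begin{observation}
\textsc{Connected Dominating Set} is \textsf{APX}-hard on multitolerance graphs.
\end{observation}

The class $\exists\mathbb R\supseteq\mathsf{NP}$ consists of the problems that reduce in polynomial time to the existential theory of the reals. Call a $0/1$ matrix $M$ \emph{realizable} if there are points $P_i$ and non-vertical lines $\Lambda_j$ in the plane such that $P_i$ is strictly above $\Lambda_j$ when $M_{ij}=1$, and strictly below it when $M_{ij}=0$. Deciding realizability is $\exists\mathbb R$-hard. This is a standard form of the hardness of stretching simple pseudoline arrangements~\cite{Mnev,Shor}: take a row for every face and a column for every pseudoline (see~\cite{KM}).

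\begin{theorem}\label{thm:etr}
Recognizing multitolerance graphs is $\exists\mathbb R$-complete.
\end{theorem}

\begin{proof}
Adjacency of two objects is a fixed semialgebraic condition on their parameters, so the problem is in $\exists\mathbb R$.

Given $M$, add an all-zero column, which does not affect realizability. Build $G$ from an independent set of vertices $p_i$, a clique of vertices $\ell_j$, and an induced path $z_1z_2z_3z_4z_5$. Join $p_i$ to $\ell_j$ when $M_{ij}=1$, join every $p_i$ to $z_3$, and join every $\ell_j$ to every $z_h$. Finally replace each $\ell_j$ and each $z_h$ by two adjacent twins.

We identify an interval with the point (center, length). Both endpoints of a window move to the right from the first window to the last. Hence the windows of an object lie on a line with slope in $[-2,2]$. An interval that contains one of these windows lies on or above this line, and an interval contained in one of them lies on or below it.

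Let $M$ be realizable. Apply the map $(x,y)\mapsto(\varepsilon x,\frac12+\varepsilon^2y)$ for a small $\varepsilon>0$. Then the points are close to $(0,\frac12)$, and the lines are nearly horizontal. Let $p_i$ be the unbounded object with interval $P_i$. Let $\ell_j$ be the bounded object whose windows are the points of $\Lambda_j$ with center in $[-6,6]$. Let $z_h$ be a bounded object with windows of length $\frac1{10}$, whose interval has length $3$ and center $2h-6$. Giving twins the same object, we obtain a representation of $G$.

Conversely, consider a representation of $G$. Two adjacent twins cannot both be unbounded, so we may take every $\ell_j$ and $z_h$ to be bounded. The vertices $z_1,z_3,z_5$ are pairwise comparable. Because of $z_2$ and $z_4$, neither $z_5$ nor $z_1$ lies between the other two. So we may assume that $z_1\prec z_3\prec z_5$.

Every $p_i$ is comparable with $z_1$. Otherwise, being non-adjacent to $z_1$, it would be unbounded with $I_{p_i}\subseteq I_{z_1}$, and then $z_3$ would be adjacent to $z_1$. The same holds for $z_5$. As $p_i$ is adjacent to $z_3$, we get $z_1\prec p_i\prec z_5$. Every $\ell_j$ is adjacent to $z_1$ and $z_5$, so it is incomparable with every $p_i$. The all-zero column now shows that every $p_i$ is unbounded.

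Let $\Lambda_j$ be a line as above through the windows of $\ell_j$. Slightly enlarging the intervals $I_{p_i}$ does not change the graph, so we may assume that none of them lies on any $\Lambda_j$. If $M_{ij}=1$, then $I_{p_i}$ contains a window of $\ell_j$ and lies above $\Lambda_j$. If $M_{ij}=0$, then by Observation~\ref{obs:order} it is contained in a window of $\ell_j$ and lies below $\Lambda_j$. Hence $M$ is realizable.
\end{proof}

\section{Hitting sets by recombination}\label{sec:alg}

This section uses no geometry. We consider the following problem.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted Hitting Set}\\[1mm]
\textbf{Input:} A set $V$ of $n$ vertices with weights $w$, and a family $\T$ of non-empty subsets of $V$ (the targets).\\
\textbf{Output:} A set of vertices of minimum weight that hits every target.
\end{minipage}}

\medskip
We replace the weight of the $i$th vertex by $2^{n+1}w(v_i)+2^i$. Then all weights are positive, distinct sets have distinct weights, and the optimum for the new weights is also optimal for the old ones. From now on $w$ denotes the new weights, and $D$ denotes the \emph{unique} optimum. It is minimal under inclusion.

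\subsection{Notation and terminology}

For $X\subseteq V$, let $\T(X)$ be the set of targets hit by $X$. The algorithm receives, in addition, an integer $k$ and a family $\K$ of subsets of $V$.

\begin{definition}[states and pieces]
A \emph{$k$-state} is a pair $(R,K)$, where $R$ is a set of at most $k$ vertices and $K$ is a union of at most $k$ members of $\K$. Join two targets of $\T\setminus\T(R)$ if they have a common vertex outside $K$. The connected components of the resulting graph are the \emph{pieces} of the state.
\end{definition}

One should think of $R$ as vertices that have already been chosen, and of $K$ as vertices that are ignored when the remaining targets are divided into pieces.

\begin{definition}[isolation]\label{def:iso}
A state $(R,K)$ \emph{isolates} a set $Y\subseteq D$ if $R\subseteq D$, $K\cap Y=\emptyset$, and $K$ contains every vertex that hits both a target in $\T(Y)\setminus\T(R)$ and a target outside $\T(Y\cup R)$.
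\end{definition}

In this situation $\T(Y)\setminus\T(R)$ is a union of pieces, which we call the \emph{pieces of $Y$}. For such a piece $C$, let $Y_C$ be the set of vertices of $Y$ that hit a target of $C$. As $K\cap Y=\emptyset$, the sets $Y_C$ are pairwise disjoint, and $\T(Y_C)\subseteq C\cup\T(R)$. Also $Y_C\cap R=\emptyset$.

\begin{definition}[decomposition]\label{def:dec}
A \emph{$k$-decomposition} of $D$ is a finite rooted binary tree whose nodes are labeled by subsets of $D$, such that:
\begin{itemize}
\item the root has the label $D$, and the leaves have the label $\emptyset$;
\item every label is isolated by some $k$-state;
\item the labels of the two children of a node with label $Y$ are disjoint subsets of $Y$, and together they miss at most one vertex of $Y$.
\end{itemize}
\end{definition}

The next lemma shows that the optimum of a piece of $Y$ is literally a part of $D$. This is why the states at different nodes need not be related to each other.

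\begin{lemma}\label{lem:exchange}
Let $(R,K)$ isolate $Y$, let $C$ be a piece of $Y$, and let $Q\subseteq D$. Then $Y_C\setminus Q$ is the unique lightest set that hits all targets of $C\setminus\T(Q)$.
\end{lemma}

\begin{proof}
The set $X=Y_C\setminus Q$ hits all these targets. Let $Z$ also hit them, with $w(Z)\le w(X)$. Every target hit by $X$ lies in $C\setminus\T(Q)$ or is hit by $Q\cup R\subseteq D\setminus X$. Hence $(D\setminus X)\cup Z$ is a hitting set of weight at most $w(D)$, and so it equals $D$. Thus $Z\supseteq X$, and therefore $Z=X$.
\end{proof}

\subsection{The algorithm}

Algorithm~\ref{alg} stores, for every piece $C$ of every $k$-state, a set $Z(C)$ that hits all targets of $C$. It does not know which pieces of a state belong to a part of the optimum. It makes a choice among them by computing a vertex cover.

\begin{algorithm}[t]
\caption{\textsc{Weighted Hitting Set} by recombination}\label{alg}
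\begin{algorithmic}[1]
\REQUIRE An instance $(V,w,\T)$, a family $\K$ of subsets of $V$, and an integer $k$
\ENSURE A hitting set of $\T$
\STATE $Z(C)\leftarrow V$ for every piece $C$ of every $k$-state
\FOR{$\mathit{round}=1$ to $n$}
\FOR{every piece $C$, all $k$-states $\sigma_1=(R_1,K_1)$ and $\sigma_2=(R_2,K_2)$, and all sets $Q'\subseteq Q\subseteq V$ with $R_1\cup R_2\subseteq Q$ and $|Q|\le2k+1$}
\STATE $C^-\leftarrow C\setminus\T(Q)$
\STATE For every piece $F$ of $\sigma_1$ or $\sigma_2$, let $Z^-(F)$ be the set of vertices of $Z(F)$ that hit a target of $C^-$
\STATE Form the bipartite graph whose sides are the pieces of $\sigma_1$ and the pieces of $\sigma_2$, in which each target of $C^-$ is an edge between the two pieces that contain it
\STATE Compute a minimum-weight vertex cover $\mathcal C$ of this graph, where $F$ has weight $w(Z^-(F))$
\STATE $Z^*\leftarrow\bigcup_{F\in\mathcal C}Z^-(F)$
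\IF{$Z^*\cup Q'$ hits all targets of $C$ and is lighter than $Z(C)$}
\STATE $Z(C)\leftarrow Z^*\cup Q'$
\ENDIF
\ENDFOR
\ENDFOR
\RETURN the union of the sets $Z(C)$ over the pieces $C$ of the state $(\emptyset,\emptyset)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For fixed $k$, Algorithm~\ref{alg} runs in time polynomial in the size of $(V,w,\T,\K)$ and returns a hitting set. If $D$ has a $k$-decomposition, then it returns $D$.
\end{theorem}

\begin{proof}
There are $(n+|\K|)^{O(k)}$ states, each with at most $|\T|$ pieces. A minimum-weight vertex cover of a bipartite graph is found by one minimum cut computation. So the running time is polynomial. Every set $Z(C)$ hits all targets of $C$ at all times, so the output is a hitting set.

Fix a $k$-decomposition. We prove the following by induction on $|Y|$: if $Y$ is a label, $\sigma$ is any $k$-state that isolates $Y$, and $C$ is a piece of $Y$ in $\sigma$, then $Z(C)=Y_C$ from the end of round $|Y|$ onwards. By Lemma~\ref{lem:exchange} with $Q=\emptyset$, the set $Y_C$ is the unique lightest set that hits $C$. So it suffices to show that it arises as a candidate $Z^*\cup Q'$ in round $|Y|$.

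The empty set has no pieces, so let $Y\neq\emptyset$. Take a lowest node with label $Y$. Its children have smaller labels $Y_1,Y_2$, which are isolated by states $\sigma_1,\sigma_2$. Consider the iteration with these states and with
\[
Q=R_1\cup R_2\cup\bigl(Y\setminus(Y_1\cup Y_2)\bigr)\subseteq D,\qquad Q'=Q\cap Y_C .
\]
Every target of $C^-$ is hit by $Y_1$ or by $Y_2$, and it is not hit by $R_1\cup R_2$. Hence the pieces of $Y_1$ in $\sigma_1$ and the pieces of $Y_2$ in $\sigma_2$ together form a vertex cover. By the induction hypothesis, their sets $Z(F)$ are pairwise disjoint subsets of $Y$. A vertex of $Y$ that hits a target of $C^-$ lies in $Y_C\setminus Q$. So this vertex cover has weight at most $w(Y_C\setminus Q)$.

It follows that $w(Z^*)\le w(Y_C\setminus Q)$. Moreover $Z^*$ hits all of $C^-$, since each of these targets lies in a piece of $\mathcal C$. Lemma~\ref{lem:exchange} gives $Z^*=Y_C\setminus Q$, and so $Z^*\cup Q'=Y_C$. This completes the induction.

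Finally, the state $(\emptyset,\emptyset)$ isolates $D$, and every vertex of $D$ hits some target. Hence the output is $D$.
\end{proof}

\section{Decomposing a solution on a tolerance graph}\label{sec:dec}

Throughout this section $G$ is a tolerance graph with a fixed representation, $\T$ is a geometric family, and $D$ is a hitting set of $\T$ that is minimal under inclusion. We let $\K$ consist of all intersections of one to five sets, each of which is a target or a closed neighborhood in $G$. Note that $\K$ can be computed without the representation.

For a target $t$, let $f(t)$ be the finest vertex of $D$ that hits $t$. By minimality, every $c\in D$ has a \emph{private target}, which is hit by no other vertex of $D$.

\subsection{Barriers and strips}

\begin{definition}[barrier]
A curve $g$ is a \emph{barrier} with \emph{base} $c\in D$ and \emph{witness} $q\in\T$ if:
\begin{description}
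\item[(B1)] $c$ crosses $g$, and no vertex of $D$ finer than $c$ crosses $g$;
\item[(B2)] $f(q)=c$, and every bounded vertex of $G$ that is finer than $c$ and crosses $g$ hits $q$.
\end{description}
\end{definition}

We also fix two constant curves, the \emph{left} and the \emph{right sentinel}, such that all vertices and targets are right of the first and left of the second.

\begin{definition}[strip]
Let $g_1\le g_2$, where $g_1$ is the left sentinel or a barrier, and $g_2$ is the right sentinel or a barrier. An object is \emph{interior} if it is right of $g_1$ and left of $g_2$. Let $Y$ be the set of interior vertices of $D$, and let $c^*$ be the finest of the bases of $g_1$ and $g_2$, if there is any. The pair $(g_1,g_2)$ is a \emph{strip} if:
\begin{description}
\item[(S1)] every vertex of $Y$ is finer than the bases;
\item[(S2)] for every unbounded interior target $t$, either $f(t)$ crosses neither $g_1$ nor $g_2$, or $f(t)=c^*$.
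\end{description}
\end{definition}

The two sentinels form a strip with $Y=D$.

\begin{lemma}\label{lem:split}
Let $(g_1,g_2)$ be a strip with $Y\ne\emptyset$. Then there is a barrier $g$ with $g_1\le g\le g_2$ such that $(g_1,g)$ and $(g,g_2)$ are strips, at most one vertex of $Y$ crosses $g$, and some interior vertex or target crosses $g$.
\end{lemma}

\begin{proof}
We first choose the base $c$, the witness $q$, and one or two nested intervals through which $g$ is to pass. We say that an interval $W$ \emph{lies in the strip} if $g_1(|W|)\le\min W\le g_2(|W|)$.

\smallskip\noindent\textbf{Case 1.} Some unbounded interior target $q$ has $f(q)=c^*$. Put $c=c^*$. As $c$ is not interior, $q$ is not its copy. So $c$ is bounded and has a window in $I_q$. The three intervals
\[
[a_c,\beta_c],\qquad[a_q,b_q-s_c],\qquad[g_1(s_c),g_2(s_c)]
\]
intersect pairwise. The first meets the second because $c$ has a window in $I_q$, and it meets the third because $c$ crosses $g_1$ or $g_2$. The second meets the third because $a_q<g_2(s_q)\le g_2(s_c)$ and $b_q-s_c>g_1(s_q)+s_q-s_c\ge g_1(s_c)$. A common point of the three is the left end of a window $W\subseteq I_q$ of $c$ that lies in the strip. We prescribe $W$ and $I_q$.

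\smallskip\noindent\textbf{Case 2.} There is no such target. Let $c$ be the coarsest vertex of $Y$, and let $q$ be a private target of $c$. All windows of $c$ lie in the strip.

\smallskip\noindent\emph{Case 2a:} $s_q\ge s_c$. Then $c$ has a window $W\subseteq I_q$. For bounded $c$ this is Observation~\ref{obs:size}. For unbounded $c$, the target $q$ is the copy of $c$ or has a window inside $I_c$, and in both cases $I_c$ is a window of $q$. We prescribe $W$.

\smallskip\noindent\emph{Case 2b:} $s_q<s_c$. Then $q$ is bounded and has a window $W'\subseteq I_c$. Choose a window $W\supseteq W'$ of $c$, and prescribe $W$ and $W'$. We check that $W'$ lies in the strip. Suppose that $\min W'<g_1(s_q)$. Then $g_1$ is a barrier; let $c_1$ be its base. We have $\min W'\ge a_c>g_1(s_c)$ and $\max W'<g_1(s_q)+s_q\le g_1(s_c)+s_c$. Hence $W'\subseteq W_{g_1}(s_c)\subseteq W_{g_1}(s_{c_1})\subseteq I_{c_1}$. So $c_1$ hits $q$, contradicting that $q$ is private. The argument for $g_2$ is symmetric.

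\smallskip
In every case $f(q)=c$, the vertex $c$ is at least as fine as the bases, and all vertices of $Y\setminus\{c\}$ are finer than $c$. Moreover, every curve through the prescribed intervals satisfies (B2). In Cases 1 and 2a, a bounded vertex that is finer than $c$ and crosses the curve has a window in $W\subseteq I_q$. In Case 2b it hits $q$ by Observation~\ref{obs:cross}.

Let $g_0$ be a curve through the prescribed intervals, and let $W_0$ be the smallest of them. For sizes below $|W_0|$, define $g_0$ by shrinking $W_0$ homothetically towards a point $\xi\in W_0$. An unbounded vertex of size less than $|W_0|$ crosses $g_0$ for at most one value of $\xi$, so we choose $\xi$ such that none does.

Then no vertex of $D$ finer than $c$ crosses $g_0$. A bounded one would hit $q$, contrary to $f(q)=c$. An unbounded one would have size at least $|W_0|$. This is possible only in Case 2b, and there it would contain $W'$ and hit $q$.

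Put $g=\min\{\max\{g_0,g_1\},g_2\}$. This curve passes through the prescribed intervals, and at each size it agrees with one of $g_0,g_1,g_2$. No vertex of $D$ finer than $c$ crosses any of these three curves. So $g$ is a barrier with base $c$ and witness $q$. No vertex of $Y\setminus\{c\}$ crosses it. It is crossed by the interior target $q$ in Case 1, and by the interior vertex $c$ in Case 2.

In both pairs $(g_1,g)$ and $(g,g_2)$ the finest base is $c$, and (S1) holds. For (S2), let $t$ be an unbounded target that is interior to one of these pairs, and suppose that $d=f(t)\ne c$. Then $t$ is interior to $(g_1,g_2)$, and $d\ne c^*$ in both cases. So $d$ crosses neither $g_1$ nor $g_2$. If $d$ crossed $g$, it would therefore belong to $Y\setminus\{c\}$, and no such vertex crosses $g$.
\end{proof}

\subsection{Isolating the interior of a strip}

\begin{lemma}\label{lem:isolate}
For every strip $(g_1,g_2)$, the set $Y$ of interior vertices of $D$ is isolated by a $34$-state.
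\end{lemma}

\begin{proof}
We build $R$ and $K$ in four steps. We describe what is added on account of $g_1$; the mirror image of each step is carried out for $g_2$. A sentinel contributes nothing, as all vertices and targets lie on one side of it. So let $g_1$ be a barrier with base $c_1$ and witness $q_1$. Regular and irregular adjacencies, as well as representatives, refer to $g_1$.

\smallskip\noindent\textbf{Step 1: the targets hit by $Y$.}
Let $R_0$ contain $c_1$, the representatives of $Y$, and the representatives of the set of vertices of $D$ that are not right of $g_1$, together with the corresponding vertices for $g_2$. We claim that
\begin{quote}
a target $t\notin\T(R_0)$ is interior if and only if it is hit by $Y$.
\end{quote}
Suppose that $y\in Y$ hits $t$ and that $t$ is not interior, say not right of $g_1$. If the adjacency is regular, then a representative of $Y$ hits $t$. If it is irregular, then $t$ overhangs $g_1$ and $s_t\le s_y<s_{c_1}$, so $c_1$ hits $t$ by Observation~\ref{obs:cross}. Both are impossible.

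Suppose now that $t$ is interior and that $d=f(t)$ is not in $Y$, say not right of $g_1$. If the adjacency is regular, then a representative in $R_0$ hits $t$. If it is irregular, then $t$ is unbounded and $d$ crosses $g_1$, so $d=c^*\in R_0$ by (S2). Again both are impossible, and the claim follows.

We call a target outside $\T(R_0)$ \emph{inner} if it is interior, and \emph{outer} otherwise. Thus $Y$ hits every inner target and no outer target. We start with $R=R_0$ and $K=\emptyset$.

\smallskip\noindent\textbf{Step 2: regular adjacencies to inner targets.}
Consider one of the rules (R1)--(R3). List the inner targets that have the type required of $v$ in this rule, by non-decreasing $\alpha_t$ for (R1), and by non-decreasing $a_t$ for (R2) and (R3). A vertex that is not right of $g_1$ is adjacent by this rule to a prefix of the list.

Take the longest prefix that is hit by at most two vertices of $Y$, and add these vertices to $R$. If it is not the whole list, apply Lemma~\ref{lem:helly} to the prefix that is longer by one. This yields at most five of its targets whose intersection is disjoint from $Y$. Add this intersection to $K$.

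Do this for all three rules. Then a vertex that is not right of $g_1$, and is regularly adjacent to an inner target outside $\T(R)$, hits the whole longer prefix of the relevant rule. So it lies in $K$.

\smallskip\noindent\textbf{Step 3: irregular adjacencies to inner targets.}
Add the witness $q_1$ to $K$. It is disjoint from $Y$, because $f(q_1)=c_1$ and (S1) holds. By (B2) it contains every overhanging vertex that is finer than $c_1$. Any other overhanging vertex is irregularly adjacent only to inner targets of the family
\[
T_0=\{t:\ t\text{ is inner and unbounded, and }s_t\ge s_{c_1}\}.
\]
These targets are coarser than all vertices of $Y$. Hence $y\in Y$ hits $t\in T_0$ exactly when $y$ is bounded, $a_t\le\beta_y$ and $\alpha_y\le b_t$.

For $j=1,\dots,4$, as long as $T_{j-1}\neq\emptyset$, make the following greedy choices. Let $t_j\in T_{j-1}$ have the smallest right endpoint. Among the bounded $y\in Y$ with $\alpha_y\le b_{t_j}$, let $y_j$ have the largest $\beta_y$. Put $T_j=\{t\in T_{j-1}:a_t>\beta_{y_j}\}$. Since $Y$ hits $t_j$, we have $\beta_{y_j}\ge a_{t_j}$. Moreover $y_j$ hits all of $T_{j-1}\setminus T_j$. Add the vertices $y_j$ to $R$.

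If some target of $T_0$ is still not hit, it lies in $T_4$, and we add $N[y_1]\cap N[y_4]$ to $K$. A vertex $z$ that overhangs $g_1$ and hits $t\in T_4$ satisfies $\beta_z\ge a_t>\beta_{y_j}\ge a_{y_j}$ for $j=1,4$. By (R2) it belongs to this set.

We check that $N[y_1]\cap N[y_4]$ is disjoint from $Y$. Let $y\in Y\cap N[y_1]$. As $y_1\prec y$ does not hold, we have $a_y\le\beta_{y_1}$ or $\alpha_y\le b_{y_1}$. Since $\beta_{y_1}<a_{t_2}$ and both vertices are finer than $t_2$, either inequality gives $\alpha_y<b_{t_2}$. On the other hand $\beta_{y_4}\ge a_{t_4}>\beta_{y_3}$, so the choice of $y_3$ implies that
\[
\alpha_{y_4}>b_{t_3},\qquad\text{and hence}\qquad a_{y_4}>a_{t_3}.
\]
If $y$ is unbounded, then $b_y=\alpha_y<b_{t_2}\le b_{t_3}<\alpha_{y_4}$, so $I_y$ contains no window of $y_4$. If $y$ is bounded, then $\beta_y\le\beta_{y_2}<a_{t_3}$ by the choice of $y_2$. Then also $b_y<b_{t_3}$, and so $y\prec y_4$. In both cases $y\notin N[y_4]$.

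Thus every vertex that is not right of $g_1$, and is irregularly adjacent to an inner target outside $\T(R)$, lies in $K$.

\smallskip\noindent\textbf{Step 4: interior vertices that hit outer targets.}
Add to $K$ the representatives of the set of outer targets that are not right of $g_1$. Let $X$ be the set of bounded outer targets that cross $g_1$. If $X\ne\emptyset$, add to $K$ also a target $x_1\in X$ with the largest $\beta$ and a target $x_2\in X$ with the smallest $\alpha$. All these targets are outer, so they are disjoint from $Y$.

Let $z$ be an interior vertex that hits an outer target $t^*$ which is not right of $g_1$. We show that $z\in K$. For a regular adjacency this is Observation~\ref{obs:rep}. So let the adjacency be irregular. Then $z$ is unbounded, $t^*\in X$, and $I_z$ contains a window of $t^*$. As $t^*$ has more than one window, the family $\T$ is of type (A).

The vertex $z$ hits an outer target, so $z\notin Y$ and thus $z\notin D$. Its copy $z'$ is interior, so by Step 1 it is hit by some $d\in Y\cup R_0$. Hence $d$ is bounded and has a window in $I_z$. No target of $X$ is hit by $d$, so each of them is comparable with $d$. The targets of $X$ are pairwise incomparable by Observation~\ref{obs:cross}. Therefore either $x\prec d$ for all $x\in X$, or $d\prec x$ for all $x\in X$.

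In the first case $a_z\le\beta_{t^*}\le\beta_{x_1}$ and $b_{x_1}<\alpha_d\le b_z$, so $I_z$ contains the last window of $x_1$. In the second case $a_z\le\beta_d<a_{x_2}$ and $\alpha_{x_2}\le\alpha_{t^*}\le b_z$, so $I_z$ contains the first window of $x_2$. In both cases $z\in K$.

\smallskip\noindent\textbf{Conclusion.}
Each of the two curves contributes at most $7+6+4=17$ vertices to $R$, and at most $3+2+5=10$ members of $\K$ to $K$. So $(R,K)$ is a $34$-state, with $R\subseteq D$ and $K\cap Y=\emptyset$.

Let $z$ hit a target $t\in\T(Y)\setminus\T(R)$ and a target $t^*\notin\T(Y\cup R)$. Then $t$ is inner and $t^*$ is outer. If $z$ is not interior, then up to symmetry it is not right of $g_1$, and Step 2 or Step 3 shows that $z\in K$. If $z$ is interior, then up to symmetry $t^*$ is not right of $g_1$, and Step 4 shows that $z\in K$. Hence $(R,K)$ isolates $Y$.
\end{proof}

\begin{theorem}\label{thm:dec}
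Every inclusion-minimal hitting set $D$ of a geometric family on a tolerance graph has a $34$-decomposition with respect to $\K$.
\end{theorem}

\begin{proof}
Start with the strip formed by the two sentinels, and split strips by Lemma~\ref{lem:split} as long as they have interior vertices of $D$. Both new strips have fewer interior vertices and targets in total than the old one, so the process ends. Label each strip by its set of interior vertices of $D$. By Lemmas~\ref{lem:split} and~\ref{lem:isolate}, the resulting tree satisfies Definition~\ref{def:dec}.
\end{proof}

\section{Domination problems on tolerance graphs}\label{sec:main}

In the vertex-weighted \textsc{Steiner Tree} problem we are given a non-empty set $U\subseteq V$ of terminals, and we seek a connected set of minimum weight that contains $U$. In this problem and in \textsc{Connected Dominating Set}, the graph is assumed to be connected.

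\begin{theorem}\label{thm:main}
Given a tolerance graph $G$ with vertex weights, and no representation of $G$, one can compute in polynomial time a minimum-weight dominating set, a minimum-weight connected dominating set, and a minimum-weight Steiner tree for any set of terminals.
\end{theorem}

\begin{proof}
Suppose that we have a geometric family $\T$ of polynomial size, listed as a family of vertex sets. Compute the family $\K$ of Section~\ref{sec:dec} from $G$ and $\T$, and run Algorithm~\ref{alg} with $k=34$. By Theorems~\ref{thm:dec} and~\ref{thm:alg}, this yields a minimum-weight hitting set of $\T$ in polynomial time. It remains to choose $\T$.

For \textsc{Dominating Set}, take the closed neighborhoods.

For \textsc{Connected Dominating Set}, if $G$ is complete we return a lightest vertex. Otherwise take all minimal separators. By Lemma~\ref{lem:sep} they form a geometric family of size $O(n^2)$. They can be listed from the graph in $O(n^3)$ time per separator~\cite{BBC}. A set $D$ hits them all exactly when it is a connected dominating set~\cite{KLMN}; we recall the argument. A connected set that misses a minimal separator $S$ lies in one component of $G-S$, and does not dominate the others. Conversely, let $D$ hit all minimal separators. Then $D\neq\emptyset$. If a vertex $v$ were not dominated, then $N(v)$ would contain a minimal separator that misses $D$. If $G[D]$ were disconnected, then $V\setminus D$ would contain one.

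For \textsc{Steiner Tree}, take the minimal separators that are disjoint from $U$ and separate two terminals. This subfamily is also geometric. A set $D$ hits it exactly when $U$ lies in one component of $G[U\cup D]$. If $D$ is the optimal hitting set, which is minimal under inclusion, then $U\cup D$ is connected and is an optimal solution.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have shown that domination, connected domination and the Steiner tree problem can be solved in polynomial time on tolerance graphs from the graph alone. This holds although a representation is \textsf{NP}-hard to find and the mim-width is unbounded. Neither a representation nor a bounded width is needed; it suffices that the optimal solution can be divided along sets that are defined by boundedly many neighborhoods. Theorem~\ref{thm:alg} is independent of tolerance graphs, and it may apply to other classes whose recognition is hard.

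We made no attempt to optimize the running time, whose exponent is in the hundreds. An algorithm of moderate degree that needs no representation would be of interest. Another question is whether there is a \emph{robust} algorithm in the sense of~\cite{RS}, which on every input either returns an optimal solution or correctly reports that the graph is not a tolerance graph. Finally, our proof does not cover total domination, or problems in which a vertex must be dominated several times. It is natural to ask whether all locally checkable vertex subset problems of~\cite{BTV} are polynomial on tolerance graphs.

\end{document}
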